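# Hiding Points in Simple Polygons Is Polynomial for Every Even Link Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

A set of points in a polygon is *$j$-hidden* if no two of them are joined by a path of at most $j$ straight segments inside the polygon. Finding a largest $1$-hidden set in a simple polygon is NP-hard. We prove that, for every even $j$, a largest $j$-hidden set can be found in polynomial time, even when $j$ is part of the input. This settles all even cases of a problem introduced by Shermer in 1989. Previously, a polynomial algorithm was known only for $j=2$ and polygons with no three collinear vertices, due to Jana, Pal, and Roy. Our algorithm makes no general-position assumption, runs in polynomial time on a Turing machine, and outputs rational points. It represents each point by the part of the boundary that lies within $j/2$ links of it, and replaces the continuum of partial solutions by $O(n^2)$ boundary intervals.

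## 1. Introduction

How many people can stand in a simple polygon so that nobody can reach anybody else by walking along four straight segments? A segment contained in a polygon $P$ is a ***link***, and its endpoints ***see*** each other. The ***link distance*** $d(p,q)$ is the least number of links in a path from $p$ to $q$. A set $S\subset P$ is ***$j$-hidden*** if $d(p,q)>j$ for all distinct $p,q\in S$. The points may be placed anywhere in $P$, and we want as many as possible.

**Known results and our result.** Shermer [She89a] proved that the problem is NP-hard for $j=1$. In that case it is also APX-hard [Eid02] and has a constant-factor approximation [BKMP23]. Shermer's thesis [She89b] introduced the problem for general $j$, gave tight bounds on the size of a $j$-hidden set, and extended the hardness result to odd $j$.

Among even values, $j=2$ was resolved only recently. Jana, Pal, Roy, and Roy [JPRR26] placed this case in $\mathrm{NP}\cap\mathrm{XP}$, and Das, Mondal, and Roy [DMR26] solved it in weak visibility polygons. Jana, Pal, and Roy [JPR26] then gave an $O(r^4n^6\log n)$-time algorithm for simple polygons with $n$ vertices, $r$ of them reflex, and no three collinear. We know of no polynomial algorithm for any even $j\ge4$.

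We give one algorithm for all even $j$ and all simple polygons (Theorem 5.1). Its running time is bounded by a polynomial in the bit length of the polygon, independently of $j$. As a consequence, one can place a prescribed number of points so that their smallest pairwise link distance is within one of the best possible (Corollary 5.3).

**Hiding and guarding.** A set is $2$-hidden exactly when no guard sees two of its points. Such a set is called a *witness set*, and its size is a lower bound on the number of guards needed for $P$ [AMP10]. Likewise, a $2k$-hidden set gives a lower bound for guards who see along $k$ links. This packing problem is therefore tractable for every $k$, although the covering problem is $\exists\mathbb R$-complete already for $k=1$ [AAM22].

**From windows to a finite table.** Our proof builds on several earlier ideas. Suri [Sur86] described the points within $k$ links of a source by chords called *windows*. Lenhart *et al.* [Len+88] used the geodesic convexity of such regions to study the link center. Dynamic programming over nested, disjoint objects attached to a boundary is the method of Keil *et al.* [KMPV17] for outerstring graphs. For $j=2$, Jana, Pal, and Roy [JPR26] use a dynamic program over nested regions cut off by visibility windows.

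For larger $j$, a window depends on its source through a long chain of projections, and that chain changes as the source moves. We use convexity to avoid tracking these changes: the reach of a point along the boundary is optimized, over a triangle, at a corner. We must also control precision, which is already an issue for a single minimum-link path [KS99]. We show that the bit length of a table entry is at most linear in the number of points it represents.

### 1.1. A finite set of candidates

As a warm-up, suppose the points must be chosen from a given finite list. Write $j=2k$. Since a path of at most $2k$ links can be cut into two paths of at most $k$ links, a set is $j$-hidden exactly when the $k$-link neighborhoods of its points are pairwise disjoint. This is the only use of parity.

Cut $\partial P$ at a vertex and unroll it into an interval. The *trace* of $p$ is the part of this interval within $k$ links of $p$, and its *span* is the smallest interval containing its trace. Two neighborhoods turn out to be disjoint exactly when the span of one avoids the trace of the other (Lemma 3.1).

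Process the candidates by increasing length of span. Give the span of $p$ weight one plus the maximum weight of a family of disjoint spans that lie inside it and avoid its trace. The answer is the maximum weight of any family of disjoint spans. Each step is an instance of weighted interval scheduling.

Without a list, there is a continuum of spans, and a best span need not exist because the constraints are strict. Moreover, a good position for one point can be determined by two others, each determined by two more, and so on. The required precision could conceivably double at every level.

### 1.2. Overview of the proof

**Step 1. Every window ends at a vertex.** Link neighborhoods of connected sets are geodesically convex (Lemma 2.1). They are bounded inside $P$ by at most $n$ windows, each with a vertex of $P$ as an endpoint (Lemma 2.2). It follows that every span has an endpoint at a vertex.

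**Step 2. Few intervals suffice.** For each vertex, each direction along the boundary, and each count $c$, we record the infimum length of an interval that starts there and holds $c$ hidden points. These $O(n^2)$ *critical intervals* satisfy a recurrence with only one free point (Proposition 3.4).

**Step 3. Corners suffice.** The neighborhoods of the critical intervals divide $P$ into polynomially many triangles. On each triangle the constraints of the recurrence are constant, and the infimum of the objective is its value at a corner (Lemma 4.1).

**Step 4. Bit lengths add.** Two windows of the same neighborhood never cross. Thus a corner that depends on two earlier table entries depends on disjoint groups of points, and the counts of these groups add up to less than $c$ (Proposition 4.2).

**Organization.** Section 2 develops the geometry of link neighborhoods, with degeneracies allowed. Section 3 derives the recurrence, and Section 4 shows how to evaluate it. Section 5 assembles the algorithm and recovers the points. Appendix A explains how to compute a neighborhood.

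## 2. Link neighborhoods and windows

### 2.1. Neighborhoods, geodesics, and heights

Throughout, $P$ is a closed simple polygon with vertices $v_0,\dots,v_{n-1}$. Their coordinates are integers of at most $L$ bits, so $\log n=O(L)$. Links may touch or run along $\partial P$.

We fix $j=2k\ge2$ and say *hidden* for $j$-hidden. A triangulation of $P$ has $n-2$ triangles, so hidden sets have at most $n-2$ points and link distances are at most $n-2$. We may therefore assume $k\le n$.

For $C\subseteq P$, let $N(C)$ be the set of points that see some point of $C$. Let $N^i$ denote the $i$th iterate of $N$, with $N^0(C)=C$. Visibility is a closed relation, so $N(C)$ is compact when $C$ is.

We use two standard facts about shortest paths in a simple polygon [LP84, PSR89].

* **(G1)** Any $x,y\in P$ are joined by a unique shortest path in $P$, the ***geodesic*** $\pi(x,y)$. It is polygonal, bends only at vertices of $P$, and varies continuously with its endpoints.
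* **(G2)** If $xz$ and $zy$ are links, then $\pi(x,y)$ lies in the triangle $xzy$.

A set is ***geodesically convex*** if it contains the geodesic between any two of its points. Such a set is connected, and it meets every convex subset of $P$ in a convex set.

The ***height*** $h(t)$ of a rational number is the base-two logarithm of its reduced denominator. For a rational point we use the least common denominator of its coordinates. The midpoint of $x$ and $y$ has height at most $h(x)+h(y)+1$. If two nonparallel lines have integer equations with coefficients of at most $a$ and $b$ bits, their intersection has height at most $a+b+1$.

### 2.2. Convexity

We need convexity for neighborhoods of boundary arcs as well as of points, so we prove it for any connected source.

**Lemma 2.1.** *If $C\subseteq P$ is nonempty and connected, then $N(C)$ is geodesically convex.*

*Proof.* Fix $x\in P\setminus N(C)$. We show that $x$ lies on no geodesic between points of $N(C)$.

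For a point $y$ that $x$ does not see, record the first bend of $\pi(x,y)$ and whether it turns left or right. By (G1), a bend at a vertex persists, with the same sense, when $y$ moves slightly. The part of the geodesic before that vertex does not change. The record is therefore locally constant on the points not seen by $x$, and hence constant on $C$. By symmetry, assume it is a left turn at the vertex $r$. Let $\ell$ be the directed line from $x$ through $r$.

We claim that, for every $y\in N(C)$, the initial direction of $\pi(x,y)$ is reached from the direction of $\ell$ by a clockwise rotation through an angle in $[0,\pi)$, during which the direction always points into $P$ at $x$.

Let $y$ see $c\in C$. The link $cy$ lies in $N(C)$, so it avoids $x$. If $x$ sees no point of $cy$, then $y$ has the same record as $c$, and the angle is zero.

Otherwise, let $z$ be the first point of $cy$, starting from $c$, that $x$ sees. Let $y'$ approach $z$ from the side of $c$. The geodesics $\pi(x,y')$ first turn left at $r$ and converge to the segment $xz$, so $r\in xz$ and $z\in\ell$. For $y'$ close to $z$, they can bend only at vertices on $xz$. Since they leave $\ell$ at $r$, they have no further bend, and $y'$ lies strictly to the left of $\ell$. Thus either $y=z$ or $y$ lies strictly to the right of $\ell$.

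Now move a point from $z$ to $y$. The initial direction of its geodesic from $x$ varies continuously and always points into $P$. By (G2), it stays within the angle of the triangle $xzy$ at $x$. This proves the claim.

For $a,b\in N(C)$, the initial segments of $\pi(x,a)$ and $\pi(x,b)$ therefore bound a sector of angle less than $\pi$ that lies in $P$ near $x$. Their concatenation can be shortened, so $x\notin\pi(a,b)$. ∎

### 2.3. Windows

Let $C$ be nonempty, compact, and connected, and put $A=N(C)$. A ***beam*** is an inclusion-maximal link that meets $C$. Every beam lies in $A$ and has both endpoints on $\partial P$. Every point of $A$ lies on a beam.

A ***gap*** is a component of $\partial P\setminus A$. Since $A$ contains at least two boundary points, a gap is an open arc with two distinct endpoints. The segment between these endpoints is its ***window***.

**Lemma 2.2.**

1. *Each window lies on a beam. Together with its gap it bounds a simple polygon $Q\subseteq P$, its **pocket**, whose interior avoids $A$.*
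2. *Each window has an endpoint that is a vertex of $P$, its **pivot**, beyond which its beam meets $C$. The pivot is not in $C$.*
3. *There are at most $n$ windows, and no two cross transversally at a point in the relative interior of both.*
4. *Every point of $\partial A\cap\operatorname{int}P$ lies on a window.*

*Proof.* (1) Let a gap have endpoints $a,b$. By Lemma 2.1, the path $\Pi=\pi(a,b)$ lies in $A$, so it avoids the gap. The path and the gap bound a simple polygon $Q$, and $Q\subseteq P$ because $P$ is simply connected.

Suppose a point of $\operatorname{int}Q$ lies in $A$. Follow a beam through it in both directions until it first reaches $\partial Q$. The two points reached lie in $A$, hence on $\Pi$. The link between them is a geodesic but not a subpath of $\Pi$, contradicting (G1). Thus $A$ avoids $\operatorname{int}Q$.

Take a beam through a relative interior point of the first segment of $\Pi$. Unless it is parallel to that segment, maximality makes it enter $\operatorname{int}Q$. So it contains the segment. At a bend of $\Pi$, the angle of $Q$ must exceed $\pi$, since otherwise $\Pi$ could be shortened inside $Q$. The beam would then continue past the first bend into $\operatorname{int}Q$. Hence $\Pi=ab$.

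(2) Every point of $Q$ sees a point of $\operatorname{int}Q$, so $C$ avoids $Q$. The beam therefore meets $C$ beyond an endpoint of the window, say $a$. If $a$ were not a vertex, a link having $a$ in its relative interior would run along the edge through $a$. It would then contain points of the gap, which is impossible.

(3) Each gap contains a vertex of $P$, because its pocket has a third corner. A window crossing another window transversally would enter the interior of that window's pocket.

(4) Let $y\in\partial A\cap\operatorname{int}P$. The intersection of $A$ with a small disk around $y$ is convex, so some ray from $y$ leaves $A$ immediately. Follow the ray to its first point $g$ on $\partial P$. By convexity, $yg$ meets $A$ only at $y$, so $g$ lies in a gap.

Near $g$, the pocket $Q$ of this gap coincides with $P$, so $yg$ enters $\operatorname{int}Q$. Since $y\notin\operatorname{int}Q$, the link meets $\partial Q$ before $g$. This meeting point lies in $\operatorname{int}P$, hence on the window, hence in $A$. It must be $y$. ∎

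### 2.4. Computing a neighborhood

Let $\gamma:[0,n]\to\partial P$ be affine between consecutive integers, with $\gamma(i)=v_i$ and $\gamma(n)=v_0$. The heights of $t$ and $\gamma(t)$ differ by $O(L)$. For a closed interval $I\subseteq[0,n]$, put
$$R(I)=N^k(\gamma(I)).$$
By induction on the number of links, Lemmas 2.1 and 2.2 apply to $R(I)$ and to $N^k(p)$.

**Lemma 2.3.**

1. *Let $C$ be a rational point of height at most $H$, or a closed boundary arc with rational endpoints of height at most $H$. The gaps and windows of $N^k(C)$ can be computed in time polynomial in $n$, $L$, and $H$. Their endpoints have height at most $H+O(kL)$. The window lines have integer equations with coefficients of at most $H+O(kL)$ bits.*
2. *Let $I_\varepsilon\subseteq[0,n]$ be $[0,v-\varepsilon]$ or $[v+\varepsilon,n]$, where $v$ is an integer. As $\varepsilon\downarrow0$, the windows of $R(I_\varepsilon)$ converge to at most $n$ possibly degenerate segments. These segments can be computed in polynomial time, and their endpoints have height $O(kL)$.*

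*Proof idea.* Each new window lies on a line through its pivot and either another vertex, an endpoint of $C$, or an endpoint of an earlier window. In homogeneous coordinates, passing from an earlier endpoint to a new one is a linear map with $O(L)$-bit coefficients. Appendix A gives the details. ∎

The coefficient of $H$ in the bounds of part (1) is exactly one. This will matter in Section 4.2.

## 3. Traces and critical intervals

We now move the problem to the interval $[0,n]$. The ***trace*** of $p\in P$ is the nonempty compact set
$$T(p)=\{t\in[0,n] : d(p,\gamma(t))\le k\}.$$
Put $\operatorname{lo}(p)=\min T(p)$ and $\operatorname{hi}(p)=\max T(p)$. The ***span*** of $p$ is $[\operatorname{lo}(p),\operatorname{hi}(p)]$. By symmetry of link distance,
$$T(p)\cap I\ne\emptyset\iff p\in R(I).\tag{3.1}$$

### 3.1. Testing hiddenness on the boundary

**Lemma 3.1.**

1. *If the span of $q$ avoids $T(p)$, then $d(p,q)>2k$.*
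2. *If $d(p,q)>2k$, then $T(p)\cap T(q)=\emptyset$. If also $\operatorname{lo}(p)<\operatorname{lo}(q)$, then the span of $q$ avoids $T(p)$. In particular, the spans of a hidden set are pairwise nested or disjoint.*
3. *Every span has an integer endpoint.*

*Proof.* Recall that $d(p,q)>2k$ exactly when $N^k(p)$ and $N^k(q)$ are disjoint.

(1) Suppose both neighborhoods contain a point $y$. The traces are disjoint, so $y\in\operatorname{int}P$. In each neighborhood take a beam through $y$, and cut it at the first boundary point on each side of $y$. The two resulting chords have different endpoints and cross at $y$, so their endpoints alternate around $\partial P$. Then a point of $T(p)$ lies between two points of $T(q)$, a contradiction.

(2) Disjoint neighborhoods have disjoint traces. If $t\in T(p)$ lay in the span of $q$, we would have
$$\operatorname{lo}(p)<\operatorname{lo}(q)<t<\operatorname{hi}(q).$$
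Join the first and third of these boundary points by a path in $N^k(p)$, and the other two by a path in $N^k(q)$. By the Jordan curve theorem the paths meet, a contradiction. In particular, the span of $q$ avoids $\operatorname{hi}(p)$, so it lies either inside the span of $p$ or to its right.

(3) If $v_0\in N^k(p)$, the span is $[0,n]$. Otherwise, $\gamma(\operatorname{lo}(p))$ and $\gamma(\operatorname{hi}(p))$ are the endpoints of the gap containing $v_0$. One of them is a vertex by Lemma 2.2(2). ∎

### 3.2. Generic points

The segments of Lemma 2.3(2), over all integers $v$ and both types of interval, are the ***limit segments***. There are $O(n^2)$ of them. A point is ***generic*** if it lies in $\operatorname{int}P$ and on no limit segment. Generic points form an open dense subset of $P$.

**Lemma 3.2.** *Some maximum hidden set consists of generic points. For each integer $v\in[0,n]$, the truth values of $\operatorname{lo}(p)\ge v$ and $\operatorname{hi}(p)\le v$ are constant on every convex set of generic points.*

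*Proof.* The pairs at link distance at most $j$ form a compact set. Thus a hidden set remains hidden after a sufficiently small perturbation, which proves the first assertion.

The condition $\operatorname{lo}(p)\ge0$ always holds, so let $v\ge1$. By (3.1), $\operatorname{lo}(p)<v$ exactly when $p\in R([0,v-\varepsilon])$ for all sufficiently small $\varepsilon>0$. A segment $pq$ of generic points has positive distance from the limit segments, so it avoids the windows of $R([0,v-\varepsilon])$ for small $\varepsilon$. By Lemma 2.2(4), this neighborhood contains both of $p,q$ or neither. The argument for $\operatorname{hi}$ is symmetric. ∎

### 3.3. The recurrence

**Definition 3.3.** An interval ***holds*** $c$ points if it contains the traces of a hidden set of $c$ generic points. For integers $0\le v\le n$ and $c\ge1$, define the ***thresholds***
$$\rho(v,c)=\inf\{\beta\le n : [v,\beta]\text{ holds }c\text{ points}\},$$
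$$\lambda(v,c)=\sup\{\alpha\ge0 : [\alpha,v]\text{ holds }c\text{ points}\},$$
with $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. Each finite threshold defines a ***critical interval***, $[v,\rho(v,c)]$ or $[\lambda(v,c),v]$, of ***weight*** $c$. The threshold is its ***free end***. A ***packing*** is a family of pairwise disjoint critical intervals, and its weight is the sum of their weights.

A critical interval of weight $c$ need not hold $c$ points, but it does so after any extension at its free end. By Lemma 3.2, the size of a maximum hidden set is the largest $c$ with $\rho(0,c)<\infty$.

We state the remaining arguments for $\rho$. Reversing the orientation of $\partial P$ gives the same statements for $\lambda$.

For a packing $\mathcal K$, let
$$U(v,\mathcal K)=\{p\text{ generic} : \operatorname{lo}(p)\ge v\text{ and }p\notin R(I)\text{ for all }I\in\mathcal K\}.$$
A ***plan*** for $(v,c)$ is a pair $(p,\mathcal K)$, where $\mathcal K$ is a packing of weight $c-1$ contained in $(v,n]$ and $p\in U(v,\mathcal K)$. Its ***cost*** is the largest of $\operatorname{hi}(p)$ and the right endpoints of the intervals in $\mathcal K$.

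**Proposition 3.4.** *The threshold $\rho(v,c)$ is the infimum of the costs of the plans for $(v,c)$.*

*Proof.* Suppose $[v,\beta]$ contains the traces of a hidden set $S$ of $c$ generic points. Choose $p\in S$ with smallest $\operatorname{lo}(p)$. By Lemma 3.1(2), the spans of the other points lie in $(v,\beta]\setminus T(p)$, and the inclusion-maximal ones among them are pairwise disjoint.

Let the $i$th maximal span contain $c_i$ of these spans, counting itself, so that $\sum_i c_i=c-1$. It holds $c_i$ points and, by Lemma 3.1(3), has an integer endpoint. It therefore contains a critical interval of weight $c_i$. These critical intervals, together with $p$, form a plan of cost at most $\beta$.

Conversely, let $(p,\mathcal K)$ be a plan of cost $\beta$. Extend each interval of $\mathcal K$ by $\eta>0$ at its free end. For small $\eta$, the extended intervals are still pairwise disjoint, avoid the compact set $T(p)$, and lie to the right of $v$. Each holds as many points as its weight. By Lemma 3.1(1), all these points together with $p$ form a hidden set of size $c$. Hence $\rho(v,c)\le\beta+\eta$. Let $\eta\downarrow0$. ∎

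## 4. Evaluating the recurrence

A plan for $(v,c)$ uses only critical intervals of weight less than $c$, so we can compute thresholds in order of weight. It remains to optimize over $p$ and to bound the heights of the results.

### 4.1. Corners suffice

Let $\mathcal F$ be a family of critical intervals. Subdivide $P$ by the limit segments and by the windows of $R(I)$ for all $I\in\mathcal F$. Triangulate this subdivision without adding vertices. We call the open triangles the ***cells*** of $\mathcal F$.

**Lemma 4.1.** *Let $\mathcal K\subseteq\mathcal F$ be a packing, and put $U=U(v,\mathcal K)$. Every cell of $\mathcal F$ is contained in $U$ or disjoint from it, and*
$$\inf_{p\in U}\operatorname{hi}(p)=\min\{\operatorname{hi}(q) : q\text{ is a corner of a cell contained in }U\},$$
*with both sides infinite when $U=\emptyset$.*

*Proof.* A cell is a convex set of generic points that avoids every window of every $R(I)$, $I\in\mathcal F$. Lemmas 2.2(4) and 3.2 give the first assertion.

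For $0\le\beta\le n$, Eq. (3.1) gives
$$\{p\in P : \operatorname{hi}(p)\ge\beta\}=R([\beta,n]),\tag{4.1}$$
and this set is compact and geodesically convex. The set $U$ is open, by Lemma 3.2 and compactness of the sets $R(I)$. So the points of $U$ with $\operatorname{hi}(p)<\beta$ form an open set, which meets a cell whenever it is nonempty. The infimum over $U$ is therefore the infimum over the cells contained in $U$.

A closed, geodesically convex set contains a cell exactly when it contains the cell's three corners. Applying this to (4.1) for every $\beta$ shows that the infimum of $\operatorname{hi}$ on a cell is its minimum at the corners. ∎

The best corner may itself violate the constraints defining $U$. We use it only to find the infimum.

### 4.2. Heights add

**Proposition 4.2.** *There is $B=O(kL)$ such that every finite threshold $\rho(v,c)$ or $\lambda(v,c)$ is rational and has height at most $cB$.*

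*Proof.* Induct on $c$. The constants in the $O(kL)$ terms below do not depend on $B$ or $c$.

There are finitely many packings. By Proposition 3.4, there is thus a packing $\mathcal K$ of weight $c-1$ such that $\rho(v,c)$ is either an endpoint of an interval in $\mathcal K$ or the infimum of $\operatorname{hi}$ over $U(v,\mathcal K)$. In the first case, it is an integer or a threshold of smaller weight, and we are done.

In the second case, apply Lemma 4.1 with $\mathcal F=\mathcal K$. It gives $\rho(v,c)=\operatorname{hi}(q)$ for a corner $q$ of a cell of $\mathcal K$.

If $I\in\mathcal K$ has weight $c_I$, both of its endpoints have height at most $c_IB$. By Lemma 2.3(1), the windows of $R(I)$ have endpoints of height at most $c_IB+O(kL)$, and line coefficients of at most that many bits. For limit segments, the corresponding bound is $O(kL)$.

The point $q$ is a vertex of $P$, an endpoint of one of these segments, or a transversal crossing of two of them. By Lemma 2.2(3), two crossing segments cannot be windows of the same $R(I)$. In every case, each interval of $\mathcal K$ contributes at most once, so
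$$h(q)\le\sum_{I\in\mathcal K}c_IB+O(kL)=(c-1)B+O(kL).$$

Finally, $\operatorname{hi}(q)$ is either $n$ or the parameter of a window endpoint of $N^k(q)$. Lemma 2.3(1) shows that it is rational, with height at most $(c-1)B+O(kL)$. Taking $B$ to be a sufficiently large constant multiple of $kL$ completes the induction. ∎

The algorithm will use the cells of *all* critical intervals of weight less than $c$, whose corners can have height about $2cB$. This causes no accumulation. The threshold does not depend on the subdivision used to find it, so in lowest terms it obeys Proposition 4.2.

## 5. Proof of the main theorem

**Theorem 5.1.** *Given a simple polygon with $n$ vertices and $L$-bit integer coordinates, and an even integer $j\ge2$, one can compute a maximum $j$-hidden set in deterministic time polynomial in $n$ and $L$. The points returned have rational coordinates of $O(n^3L)$ bits.*

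*Proof.* We compute the thresholds in rounds $c=1,\dots,n-2$, storing each in lowest terms. In round $c$, let $\mathcal F$ be the family of critical intervals of weight less than $c$. It has $O(n^2)$ members. Compute the windows of their neighborhoods by Lemma 2.3, and construct the cells of $\mathcal F$. There are $O(n^3)$ segments and hence $O(n^6)$ cells.

For every cell $\sigma$, compute the traces of its three corners and of its centroid $g$. Then do the following for each integer $v$ with $0\le v\le\operatorname{lo}(g)$.

1. List the intervals of $\mathcal F$ contained in $(v,n]\setminus T(g)$.
2. Among the packings of weight $c-1$ from this list, find a packing $\mathcal K$ whose last right endpoint is smallest. If there is none, skip this pair $(\sigma,v)$. For $c=1$, take $\mathcal K=\emptyset$.
3. Choose a corner $q$ of $\sigma$ with smallest $\operatorname{hi}(q)$. Record the largest of $\operatorname{hi}(q)$ and the right endpoints in $\mathcal K$.

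Step 2 takes polynomial time. Scan the intervals by right endpoint, and store for each the set of weights, up to $c-1$, of packings that end with it.

By Proposition 3.4 and Lemma 4.1, the least value recorded for $v$ is $\rho(v,c)$. If nothing is recorded, then $\rho(v,c)=\infty$. We keep a triple $(\sigma,\mathcal K,q)$ that attains each finite threshold. The thresholds $\lambda(v,c)$ are computed symmetrically in the same round.

By Proposition 4.2 and Lemma 2.3, all thresholds, corners, and centroids have height $O(nB)=O(n^2L)$. Each round therefore takes polynomial time on a Turing machine.

The largest $c$ with $\rho(0,c)<\infty$ is the size of a maximum hidden set. Lemma 5.2 below, applied with $v=0$ and $\beta=n+1$, produces such a set. Its points have height $O(n^2B)=O(n^3L)$. ∎

### 5.1. Recovering the points

Since thresholds need not be attained, each group of points needs some slack. We distribute the slack from the top down.

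**Lemma 5.2.** *Given the stored triples and a rational $\beta>\rho(v,c)$, one can compute a hidden set of $c$ points whose traces lie in $[v,\beta)$. The points have height at most $h(\beta)+O(cnB)$, and the time is polynomial in $n$, $L$, and the bit length of $\beta$. The symmetric statement holds for $\lambda(v,c)$.*

*Proof.* Let $(\sigma,\mathcal K,q)$ be the triple stored for $\rho(v,c)$, and let $g$ be the centroid of $\sigma$. Put $A=R([\beta,n])$ if $\beta\le n$, and $A=\emptyset$ otherwise. Since $\operatorname{hi}(q)<\beta$, we have $q\notin A$.

*Place one point.* Let $z$ be the first point of $A$ on the segment from $q$ to $g$, or let $z=g$ if there is none. Let $p$ be the midpoint of $qz$. Then
$$p\in\sigma\subseteq U(v,\mathcal K)\qquad\text{and}\qquad\operatorname{hi}(p)<\beta.$$

If $z\in A$, then $z\in\partial A\cap\operatorname{int}P$, so $z$ lies in the relative interior of a window of $A$. That window is not parallel to $qg$, since $z$ is the first point of $A$. We can thus find $z$ by intersecting $qg$ with the windows of $A$. By Lemma 2.3(1), the point $p$ and the endpoints of the components of $T(p)$ all have height at most $h(\beta)+O(nB)$.

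*Place the others.* For each $I\in\mathcal K$, move outward from its free end to the nearest point that lies in $T(p)$, in another interval of $\mathcal K$, or in $\{v,\beta\}$. This point is at positive distance. Extend $I$ halfway toward it, leaving the new end open.

The extended intervals are pairwise disjoint and lie in $(v,\beta)\setminus T(p)$. Their new ends have height at most $h(\beta)+O(nB)$. Fill each recursively with as many points as its weight. By Lemma 3.1(1), these $c-1$ points and $p$ form a hidden set.

Every call places one point, so there are $c$ calls. Each level of recursion adds $O(nB)$ to the height of the bound, which gives the stated height and running time. ∎

### 5.2. Spreading a given number of points

For $2\le m\le n$, let $\Delta_m$ be the largest possible value of the minimum pairwise link distance among $m$ points of $P$.

**Corollary 5.3.** *In polynomial time, one can find $m$ points whose pairwise link distances are all at least $\Delta_m-1$. Computing $\Delta_m$ exactly is NP-hard.*

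*Proof.* Use Theorem 5.1 to find the largest even $j\ge2$ for which a $j$-hidden set of $m$ points exists. If there is none, put $j=0$ and take any $m$ vertices. The chosen points have pairwise distances at least $j+1$, whereas $\Delta_m\le j+2$. Deciding whether $\Delta_m\ge2$ is the $1$-hidden set problem, which is NP-hard [She89a]. ∎

## 6. Conclusion

For every even $j$, a maximum $j$-hidden set in a simple polygon can be computed exactly in polynomial time, with rational coordinates and with no assumption of general position. The absence of holes is used twice: it makes link neighborhoods geodesically convex, and it makes the spans of a hidden set nested or disjoint. With a hole, the constraints between points can close up into cycles. Is the problem still polynomial for even $j$ when the number of holes is fixed?

## A. Proof of the neighborhood computation lemma

*Proof of Lemma 2.3.* We compute $N^i(C)$ for $i=1,\dots,k$. Put $D=N^{i-1}(C)$. For $i=1$, the *marked points* of $D$ are the endpoints of $C$, or $C$ itself if it is a point. For $i>1$, they are the endpoints of the windows of $D$. There are at most $2n$ marked points, and they all lie in $D$.

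*Locate the windows.* We claim that the beam containing a window of $N(D)$ also contains a marked point or a vertex other than the pivot $r$. Note that $r$ is not marked, since $r\notin D$.

Suppose not. The beam overlaps no edge of $P$, since by maximality it would then contain both endpoints of that edge. So its relative interior meets $\partial P$ only at $r$. By Lemma 2.2(2), it contains a point $c\in D$ beyond $r$, and $c$ is neither marked nor a vertex.

The set $D$ contains a short segment that is transversal to the beam and has $c$ in its relative interior. There are three cases.

* If $c\in\partial P$, take a piece of the edge through $c$. A short enough piece lies in $D$ because $c$ is not marked.
* If $c\in\operatorname{int}D$, any short transversal segment works.
* Otherwise, $c$ lies in the relative interior of a window of $D$, by Lemma 2.2(4). This window is transversal to the beam, since otherwise the beam would contain its marked endpoints.

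Every point $c'$ of this segment that is sufficiently close to $c$ sees $r$. Indeed, the open segment $cr$ lies in $\operatorname{int}P$, and at neither end does it run along an edge. For $c'$ on the appropriate side of $c$, the link $c'r$ continues beyond $r$ into the interior of the pocket. This contradicts Lemma 2.2(1) and proves the claim.

A window endpoint that is not a vertex lies on an edge transversal to the window, since otherwise the beam would contain points of the gap. Hence every window endpoint is a vertex of P or is given, in homogeneous coordinates, by
$$(u\times r)\times e.\tag{A.1}$$
Here $r$ is a vertex, $u\ne r$ is a vertex or a marked point, and $e$ is the coefficient vector of the line through an edge. The window itself lies on a line $u\times r$.

*Bound the heights.* The vectors $r$ and $e$ have $O(L)$-bit integer entries, and (A.1) is linear in $u$. Each iteration therefore adds $O(L)$ bits. The initial marked points have homogeneous coordinates of at most $H+O(L)$ bits, which gives the bounds in part (1).

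*Find the gaps.* Cut $\partial P$ at its vertices and at the $O(n^3)$ boundary points of the form (A.1). Each resulting open piece is contained in $N(D)$ or disjoint from it. It suffices to test the cut points and the midpoint of each piece.

A boundary point $y$ sees $D$ exactly when it sees one of $O(n)$ possibly degenerate segments. For $i=1$, these are the segments forming $C$. For $i>1$, they are the segments forming $D\cap\partial P$ and the windows of $D$, by Lemma 2.2(4).

If $y$ sees some point of a segment $s$, then $y\in s$, or $y$ sees an endpoint of $s$, or $y$ sees a point where $s$ crosses a line through $y$ and a vertex. To verify this, slide a visible point along $s$ until it reaches an endpoint or its link to $y$ touches a vertex other than $y$. So $O(n)$ tests of whether a segment lies in $P$ suffice for each $s$.

All decisions are signs of bounded-degree polynomials in the coordinates of vertices and marked points. We keep only the new gaps and their endpoints for the next iteration. This proves part (1).

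*Pass to the limit.* For part (2), run the same procedure with $\varepsilon$ as a symbol. By (A.1), every marked point has homogeneous coordinates $a+\varepsilon b$, where $a$ and $b$ are integer vectors of $O(kL)$ bits. Every decision is the sign of a bounded-degree polynomial in $\varepsilon$. For small $\varepsilon>0$, this is the sign of its lowest nonzero coefficient, or zero if the polynomial vanishes identically. A single polynomial-time run therefore describes the windows for all sufficiently small $\varepsilon>0$.

As $\varepsilon\downarrow0$, the point represented by $a+\varepsilon b$ converges to the point represented by $a$, or by $b$ if $a=0$. The limit lies on $\partial P$ and has height $O(kL)$, as required. ∎
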